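\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rel}{\mathbb{Z}}
\newcommand{\pro}{\operatorname{\mathsf{prod}}}
\newcommand{\cro}[1]{\langle #1\rangle}

\title{Blind transducers with unary output, by erasing loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pebble transducer is a two-way automaton with output whose subroutines see
the position from which they were called. In a blind transducer they do not.
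For unary outputs, Dou\'eneau-Tabot characterized the $1$-pebble transducers
that have a blind equivalent, and deduced that this property is decidable.
His proof and its later extensions analyse factorization forests.

We give a short proof of the same theorem, with the same characterization and
an effective construction. It goes through an intermediate statement: a
$1$-pebble function is blind exactly when its value is determined by the
values of finitely many regular functions. The only combinatorial operation
is to erase a closed path in a finite graph. We also include a direct proof
that $k$ pebbles and $k$ marbles have the same power over unary outputs.
\end{abstract}

\section{Introduction}

A finite automaton whose transitions write an output is called a
\emph{transducer}. Deterministic two-way transducers compute the
\emph{regular functions}, which can also be described in monadic second-order
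logic (MSO)~\cite{EH01}. Their output has linear size. Larger outputs are
obtained by letting transducers call one another.

\paragraph{Pebbles, marbles and blind calls.}
There are three usual ways to pass the input to a subroutine. A \emph{pebble}
transducer~\cite{Boj18} passes the whole word and marks the calling position.
A \emph{marble} transducer~\cite{DFG20} passes the prefix that ends there.
A \emph{blind}, or comparison-free, transducer~\cite{NNP21} passes the word
with no mark. In this paper the output alphabet has one letter, so all
functions take values in $\Nat$.

\paragraph{Membership problems.}
Dou\'eneau-Tabot~\cite{DT21} proved that, in this setting, $k$-pebble and
$k$-marble transducers are equivalent. He then showed that one can decide
whether a $1$-pebble function is blind, by testing a condition called
\emph{symmetry}. The hard direction turns a symmetrical machine into a blind
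one. It computes a factorization forest~\cite{Sim90} of the input, sorts the
pairs of nodes into three families, and builds a machine for each family.
It concludes with the closure of blind transducers under composition with
regular functions. Decidability was extended to any number of pebbles
in~\cite{DT22} (see also the thesis~\cite{DT23}), by an induction that again
uses forests. We know of no earlier proof without them.

\paragraph{Contributions.}
We reprove the results of~\cite{DT21}: the equivalence of pebbles and marbles
(Theorem~\ref{thm:marble}), the membership theorem
(Theorem~\ref{thm:membership}) and the characterization by symmetry
(Theorem~\ref{thm:char}). Call a function \emph{determined} if its value can
be recovered, by any rule at all, from the values of finitely many regular
functions. Blind functions are clearly determined. Our main argument has two
independent steps.
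\begin{itemize}
\item \emph{Symmetry implies that the function is determined.} Here we are
free to subtract and to divide. We cut the input into boundedly many loops
and letters. On each loop we subtract an explicit quadratic form, and what
remains is a telescoping sum.
\item \emph{A determined $1$-pebble function is $1$-blind.} We reorder the
input, without changing the value, into a word
$x_0v_1^{n_1}x_1\cdots v_t^{n_t}x_t$ whose exponents are regular functions.
On such a word the output can be counted directly.
\end{itemize}
A blind machine cannot subtract, and the earlier proofs respect this
constraint while they work inside the forest. Separating the two steps is what
removes the forest. Besides two classical facts on automata and logic, we use
only the pigeonhole principle.

\paragraph{Origin of the ideas.}
Bitypes, symmetry and the test word of Lemma~\ref{lem:necessary} come
from~\cite{DT21}. Being determined is a close relative of the repetitiveness
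of~\cite{DT22}. That paper also isolates the term of highest growth, and
describes blind functions as polynomials in regular ones. The use of counting
formulas follows~\cite{CDL23}, and our telescoping sum is in the spirit of the
residual transducers introduced there. The graph of
Section~\ref{ssec:loops} is the two-sided Cayley graph of semigroup theory
(cf.~\cite{RT89}). Removing cycles while keeping the set of visited vertices
is a standard device in proofs of Parikh's theorem~\cite{Par66}. Binomial
expansions like that of Lemma~\ref{lem:blocks} are studied in~\cite{Lop25}
for commutative functions.

\paragraph{Outline.}
Section~\ref{sec:prelim} defines the machines, and
Section~\ref{sec:counting} introduces counting functions.
Section~\ref{sec:marble} compares pebbles with marbles.
Section~\ref{sec:blind} proves the membership theorem and the
characterization.

\section{Preliminaries}\label{sec:prelim}

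Alphabets are finite. The $i$-th letter of $w\in A^*$ is $w[i]$, and
$w[i{:}j]$ is the factor from position $i$ to position $j$, which is the empty
word $\varepsilon$ if $j<i$. A \emph{morphism} is a monoid morphism from $A^*$
to a finite monoid, whose neutral element is written $1$. Every element of a
finite monoid $M$ has an idempotent power with exponent between $1$ and $|M|$.

\paragraph{Transducers.}
A \emph{two-way transducer} is a deterministic two-way automaton, working on
${\vdash}w{\dashv}$, whose transitions are labelled by elements of $\Nat$. Its
value on $w$ is the sum of the labels along the accepting run, or $0$ if there
is no such run. The functions $A^*\to\Nat$ obtained in this way are called
\emph{regular}.

\begin{definition}
For $k=0$, $k$-pebble, $k$-marble and $k$-blind transducers are two-way
transducers. For $k\ge1$, each transition is labelled instead by a machine of
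the same kind and of level $k-1$. When the transition is taken at position $i$
of $w$, it outputs the value of this machine on:
\begin{itemize}
\item $w$ with its $i$-th letter underlined, for a \emph{$k$-pebble}
transducer;
\item $w[1{:}i]$, for a \emph{$k$-marble} transducer;
\item $w$, for a \emph{$k$-blind} transducer.
\end{itemize}
On an endmarker nothing is underlined, and the prefix is $\varepsilon$ or $w$.
\end{definition}

This is the numbering of~\cite{DT21}. We apply the same names to the functions
computed.

\paragraph{Automata and logic.}
We use two classical facts, both of which are effective.

\begin{fact}[\cite{Buc60}]\label{fact:buchi}
For finitely many MSO formulas with first-order free variables, there is a
surjective morphism $\mu$ with the following property. If
$w=w_0a_1w_1\cdots a_tw_t$ with $a_j\in A$, the truth of these formulas at the
displayed positions depends only on
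$(\mu(w_0),a_1,\mu(w_1),\dots,a_t,\mu(w_t))$. Conversely, membership of a
factor in a regular language is expressible in MSO.
\end{fact}

\begin{fact}[\cite{She59,HU67,EH01}]\label{fact:twoway}
For a deterministic two-way automaton, the property ``the run is accepting and
takes a given transition at position $x$ (or at a given endmarker)'' is
expressible in MSO. For every morphism $\mu$, there is such an automaton that
accepts all words and makes exactly one distinguished visit to each position
$i$. During this visit its state contains $\mu(w[1{:}i{-}1])$ and
$\mu(w[i{+}1{:}|w|])$.
\end{fact}

\section{From transducers to counting functions}\label{sec:counting}

For an MSO formula $\varphi(x_1,\dots,x_t)$, let $\#\varphi(w)$ be the number
of tuples of positions of $w$ that satisfy it. A function is
\emph{$d$-counting} if it is a finite sum of functions $\#\varphi$ with
$0\le t\le d$. Split each formula according to the order and equalities
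between its variables, and apply Fact~\ref{fact:buchi}. This shows that the
$d$-counting functions are those of the form
\begin{equation}\label{eq:nf}
f(w)=\sum_{t=0}^{d}\ \sum_{w=w_0a_1w_1\cdots a_tw_t}
c_t\bigl(\mu(w_0),a_1,\mu(w_1),\dots,a_t,\mu(w_t)\bigr),
\end{equation}
where $\mu$ is a surjective morphism, the $a_j$ are letters, and the $c_t$ are
finite tables with entries in $\Nat$.

\section{Equivalence of pebbles and marbles}\label{sec:marble}

\begin{theorem}\label{thm:marble}
For every $k\ge0$, the $k$-pebble functions, the $k$-marble functions and the
$(k{+}1)$-counting functions are the same. All conversions are effective.
\end{theorem}

\begin{proof}
We use induction on $k$, over all alphabets.

Consider a $k$-pebble or $k$-marble transducer. An accepting run never repeats
a configuration. The output is therefore the sum, over all transitions and all
positions $x$ where they are taken, of the value returned there. This value is
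a constant if $k=0$, and by induction it is given by a $k$-counting function
otherwise. In each formula of that function, interpret the underlined position
as $x$ (for pebbles), or restrict all variables to positions up to $x$ (for
marbles). Take the conjunction with the formula of Fact~\ref{fact:twoway}.
This adds one free variable, and calls from endmarkers add none. So the output
is $(k{+}1)$-counting.

Conversely, let $f$ be given by \eqref{eq:nf} with $d=k+1$. Group the terms
with $t\ge1$ according to the position $i$ of $a_t$. By
Fact~\ref{fact:twoway}, a machine can visit each $i$ once while knowing the
images of the prefix and of the suffix. If $k=0$, this tells it the sum of the
group. If $k\ge1$, fix the image of the suffix. The sum of the group is then a
$k$-counting function of $w[1{:}i]$, and also of $w$ underlined at $i$, since
the last variable is no longer free. By induction it can be obtained with one
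call. A final pass outputs $c_0(\mu(w))$.
\end{proof}

\begin{remark}
The other statements of~\cite{DT21} on marbles follow. The sum \eqref{eq:nf}
is computed by an $\Nat$-weighted automaton, that is, a streaming string
transducer with unary output. It guesses the positions $a_j$, stores the tuple
read so far in its state, and uses the $c_t$ as final weights. Hence equality
of pebble functions is decidable~\cite{Sch61}. Conversely, by~\cite{DFG20}, an
$\Nat$-weighted automaton with values in $O(|w|^{k+1})$ can be converted into
a $k$-marble transducer. This last result is imported in~\cite{DT21} as well,
and we do not use it below.
\end{remark}

In particular, the regular functions are the $1$-counting ones. We record two
consequences.

\begin{corollary}\label{cor:regular}
Let $g$ be regular and $d\ge1$.
\begin{enumerate}
\item Adding a regular function to $g$, or multiplying $g$ by the indicator of
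a regular language, gives a regular function.
\item If $y(w)$ is a factor of $w$ with MSO-definable ends, then
$w\mapsto g(y(w))$ is regular.
\item The functions $\lfloor g/d\rfloor$ and $\max(g-d,0)$ are regular. So is
the language on which $g$ has a given value, or a given residue modulo $d$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first two items are immediate on formulas. For the third, a transducer can
count its own output, modulo $d$ or up to a threshold, in its state.
\end{proof}

\begin{corollary}\label{cor:poly}
A $k$-blind function is a polynomial in regular functions. A finite sum of
products of two regular functions is $1$-blind.
\end{corollary}

\begin{proof}
For $k\ge1$, a $k$-blind function has the form $\sum_j g_jh_j$. Here $g_j$
counts the uses of the $j$-th transition, so it is regular, and $h_j$ is the
$(k{-}1)$-blind function called by this transition. The first claim follows by
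induction. To compute $gh$, run a transducer for $g$ and replace each output
$n$ by a call to $nh$. The machines built in Theorem~\ref{thm:marble} accept
every input, so several of them can be run in turn to compute a sum.
\end{proof}

\section{Deciding whether a $1$-pebble function is blind}\label{sec:blind}

\begin{theorem}[Membership]\label{thm:membership}
Given a $1$-pebble or $1$-marble transducer, it is decidable whether its
function is $k$-blind for some $k$. When it is, an equivalent $1$-blind
transducer can be constructed.
\end{theorem}

Fix such a function $f$, written as in \eqref{eq:nf} with $d=2$ and
$\mu\colon A^*\to M$ surjective. Put $c=c_2$. For $l,m,r\in M$ and
$u,v,w\in A^*$, define
\begin{align*}
F_{l,r}(w)&=\sum_{w=w_0aw_1bw_2}
c\bigl(l\mu(w_0),a,\mu(w_1),b,\mu(w_2)r\bigr),\\
\pro(l\cro{u}m\cro{v}r)&=\sum_{u=u_0au_1}\ \sum_{v=v_0bv_1}
c\bigl(l\mu(u_0),a,\mu(u_1)m\mu(v_0),b,\mu(v_1)r\bigr),
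\end{align*}
where $a$ and $b$ range over letters. The expression $l\cro{u}m\cro{v}r$ is
called a \emph{bitype}. Write $F=F_{1,1}$. Then $f$ is the sum of $F$ and a
regular function.

\begin{definition}[Symmetry~\cite{DT21}]\label{def:sym}
Consider $m,n,m_1,n_1,m_2,n_2\in M$ and nonempty words $u_1,u_2$ of length at
most $2^{3|M|}$. Suppose that $e_1=\mu(u_1)$ and $e_2=\mu(u_2)$ are
idempotent, and that $m_1e_1n_1$ and $m_2e_2n_2$ are equal to the same
idempotent $e$. For $\{i,j\}=\{1,2\}$ and $p\in M$, let
\[
P_{ij}(p)=\pro\bigl(mem_ie_i\,\cro{u_i}\,e_ipe_j\,\cro{u_j}\,e_jn_jen\bigr).
\]
Call $p$ an \emph{$(i,j)$-link}, with \emph{value} $P_{ij}(p)$, if
\[
m_ie_ipe_jn_j=e,\qquad em_ie_ipe_j=em_je_j,\qquad e_ipe_jn_je=e_in_ie.
\]
The pair $(\mu,c)$ is \emph{symmetrical} if, for every such choice of data,
all links of both kinds have the same value.
\end{definition}

\begin{remark}
In~\cite{DT21}, $f$ is given by a $1$-marble bimachine. It has a surjective
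morphism $\mu$, a table $\lambda$ that selects a subroutine $\mathfrak f$ at
each position, and an output table $\lambda_{\mathfrak f}$ for each
subroutine. This is an instance of \eqref{eq:nf} with the same $\mu$ and
\[
c(l,a,m,b,r)=\lambda_{\mathfrak f}(l,a,m\mu(b)),
\qquad\text{where }\mathfrak f=\lambda(l\mu(a)m,b,r).
\]
With this table, $\pro$ and Definition~\ref{def:sym} are exactly those
of~\cite{DT21}, including the bound $2^{3|M|}$.
\end{remark}

\begin{definition}
A function $h$ on $A^*$ is \emph{determined} if there are regular functions
$g_1,\dots,g_s$ such that $h(w)$ depends only on $(g_1(w),\dots,g_s(w))$.
\end{definition}

\begin{theorem}[Characterization]\label{thm:char}
The following are equivalent:
\begin{enumerate}
\item\label{it:k} $f$ is $k$-blind for some $k\ge0$;
\item\label{it:one} $f$ is $1$-blind;
\item\label{it:sym} $(\mu,c)$ is symmetrical;
\item\label{it:det} $f$ is determined.
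\end{enumerate}
When they hold, a $1$-blind transducer for $f$ can be constructed.
\end{theorem}

Definition~\ref{def:sym} has finitely many instances, so
Theorem~\ref{thm:membership} follows from Theorem~\ref{thm:char}.

\begin{example}\label{ex:trivial}
Suppose that $M$ is trivial, so that $F(w)=\sum_{i<j}c(w[i],w[j])$. Symmetry
means $c(a,b)=c(b,a)$ for all letters. Hence the number of pairs $i<j$ with
$w[i]=a$ and $w[j]=b\neq a$ is not blind. If $c$ is symmetric, then
\[
2F(w)-\sum_{i,j}c(w[i],w[j])=-\sum_i c(w[i],w[i]),
\]
so $F$ depends only on the number of occurrences of each letter. We may then
sort the input and count the pairs block by block. The general proof follows
these two steps.
\end{example}

The implication $\ref{it:one}\Rightarrow\ref{it:k}$ is trivial, and
$\ref{it:k}\Rightarrow\ref{it:det}$ follows from Corollary~\ref{cor:poly}.
Note that $f$ is determined if and only if $F$ is. After introducing loops, we
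prove $\ref{it:det}\Rightarrow\ref{it:sym}$,
$\ref{it:sym}\Rightarrow\ref{it:det}$ and
$\ref{it:det}\Rightarrow\ref{it:one}$.

\subsection{Runs and loops}\label{ssec:loops}

Let $\nu\colon A^*\to N$ be a morphism. Consider the graph on $N\times N$ that
has, for each $(l,a,r)\in N\times A\times N$, an edge labelled $a$ from
$(l,\nu(a)r)$ to $(l\nu(a),r)$. The \emph{$\nu$-run} of $w$ is the path
labelled $w$ that is at the vertex $(\nu(x),\nu(z))$ at each cut $w=xz$. Every
path from $\{1\}\times N$ to $N\times\{1\}$ is the $\nu$-run of its label.

The \emph{profile} $\pi_\nu(w)$ is the vector that counts how often this run
uses each edge. Its coordinates are regular functions, and it determines
$\nu(w)$. By \eqref{eq:nf} with $d=1$, a function is determined if and only if
it depends only on $\pi_\nu(w)$ for some $\nu$. Such a $\nu$ can be computed
from $g_1,\dots,g_s$.

A factor $u$ of $xuz$ is a \emph{loop} of this word if $\mu(xu)=\mu(x)$ and
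$\mu(uz)=\mu(z)$, that is, if it labels a closed subpath of the $\mu$-run.
Erasing $u$ removes this subpath from the run and preserves the image of the
word. A loop of a factor of $w$ is a loop of $w$. By the pigeonhole principle,
every word of length $|M|^2$ has a nonempty loop.

Three properties can be read off the definitions of $F_{l,r}$ and $\pro$.
First,
\begin{equation}\label{eq:split}
F_{l,r}(vv')=F_{l,\mu(v')r}(v)+F_{l\mu(v),r}(v')+\pro(l\cro{v}1\cro{v'}r).
\end{equation}
Second, $\pro(l\cro{u}m\cro{v}r)$ is a \emph{bilinear} function of
$\pi_\mu(u)$ and $\pi_\mu(v)$: two edges $(l_1,a,r_1)$ and $(l_2,b,r_2)$
contribute $c(ll_1,a,r_1ml_2,b,r_2r)$. Third, if $l\mu(u)=l$,
$\mu(u)m=m=m\mu(v)$ and $\mu(v)r=r$, then
\begin{equation}\label{eq:scale}
\pro(l\cro{u^s}m\cro{v^{s'}}r)=ss'\pro(l\cro{u}m\cro{v}r).
\end{equation}

A \emph{pair of loops} consists of a nonempty loop $u$ of a word $xuz$ and a
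nonempty loop $u'$ of a word $x'u'z'$. It is \emph{short} if
$|u|,|u'|\le|M|^2$. The \emph{second difference} of $h\colon A^*\to\Rel$ at
this pair is
\[
\Delta h=h(xuz\,x'u'z')-h(xz\,x'u'z')-h(xuz\,x'z')+h(xz\,x'z').
\]

\begin{lemma}\label{lem:delta}
At every pair of loops,
$\Delta F_{l,r}=\pro\bigl(l\mu(x)\cro{u}\mu(zx')\cro{u'}\mu(z')r\bigr)$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:split} to the four words, cutting between $z$ and $x'$. The
first term is not affected by erasing $u'$, nor the second by erasing $u$, so
both cancel. The third is bilinear in the profiles of the two halves. Its
second difference is therefore the contribution of the edges of $u$ paired
with the edges of $u'$.
\end{proof}

\subsection{Determined implies symmetrical}

\begin{lemma}\label{lem:necessary}
If $F$ is determined, then $(\mu,c)$ is symmetrical.
\end{lemma}

\begin{proof}
Suppose that $F$ depends only on $\pi_\nu$, and choose $\omega\ge1$ such that
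$\nu(w)^\omega$ is idempotent for all $w$. Take data as in
Definition~\ref{def:sym} and a $(1,2)$-link $p$. Choose words
$\alpha,\beta,x,y,z$ whose images under $\mu$ are $m,n,m_1,p,n_2$. Let
\[
Y=x\,u_1^{2\omega}\,y\,u_2^{2\omega}\,z,\qquad
W=\alpha\,Y^{\omega}\ \boxed{Y}\ Y^{2\omega-1}\ \boxed{Y}\ Y^{2\omega-1}\,\beta .
\]
Then $\mu(Y)=e$. The prefixes before the two boxes have the same image under
$\nu$, and so do the suffixes after them. Hence, for $i=1,2$, the $\nu$-run of
$W$ is at the same vertex in the middle of the block $u_i^{2\omega}$ of either
box. At this vertex $u_i^\omega$ labels a closed path.

Choose a box for $u_1$ and a box for $u_2$. Consider the four words obtained
by inserting, or not, $u_1^\omega$ and $u_2^\omega$ in the middle of their
blocks in the chosen boxes. The $\nu$-profiles of these words do not depend on
the choice of boxes. Neither does the second difference of $F$.

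The two inserted factors form a pair of loops: cut just after the block that
contains the leftmost one. So Lemma~\ref{lem:delta} and \eqref{eq:scale}
compute this second difference. Simplifying with the link equations, we find:
\begin{itemize}
\item $\omega^2P_{12}(p)$, if both go in the first box;
\item $\omega^2P_{12}(n_1em_2)$, if $u_1$ goes in the first box and $u_2$ in
the second, because $(e_1pe_2n_2e)(em_1e_1pe_2)=e_1n_1em_2e_2$;
\item $\omega^2P_{21}(n_2em_1)$, if $u_2$ goes in the first box and $u_1$ in
the second, because $mem_1e_1pe_2=mem_2e_2$ and $e_1pe_2n_2en=e_1n_1en$.
\end{itemize}
These three numbers are equal. Exchanging the indices $1$ and $2$ gives the
same conclusion for $(2,1)$-links. Thus every link has value
$P_{12}(n_1em_2)$.
\end{proof}

\subsection{Symmetrical implies determined}

We first show that a function with no second differences is determined.

\begin{lemma}\label{lem:telescope}
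Let $h\colon A^*\to\Rel$ satisfy $\Delta h=0$ at every short pair of loops.
Then $h$ is determined.
\end{lemma}

\begin{proof}
Choose a nonempty loop in each word of length $|M|^2$. Read a word $w$ from
left to right into a buffer, and erase the chosen loop whenever the buffer
reaches length $|M|^2$. Let $\rho(w)$ be the final content of the buffer.
Define $\sigma(w)$ in the same way, reading from right to left. The maps
$\rho$ and $\sigma$ take finitely many values, each on a regular language.

For a word $y$ with $|y|<|M|^2$ and a letter $a$, put
\[
D_{y,a}(v)=h(yav)-h(\rho(ya)v).
\]
The word $\rho(ya)$ is either $ya$, or $ya$ with one loop of length at most
$|M|^2$ erased. By hypothesis, $D_{y,a}(v)$ is thus unchanged when a loop of
length at most $|M|^2$ is erased from $v$. It follows that
$D_{y,a}(v)=D_{y,a}(\sigma(v))$. Since $\rho(wa)=\rho(\rho(w)a)$, telescoping
gives
\[
h(w)=h(\rho(w))+\sum_{i=1}^{|w|}
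D_{\rho(w[1:i-1]),\,w[i]}\bigl(\sigma(w[i{+}1{:}|w|])\bigr).
\]
So $h(w)$ depends only on $\rho(w)$ and on the number of positions $i$ that
carry each triple $(\rho(w[1{:}i{-}1]),w[i],\sigma(w[i{+}1{:}|w|]))$. These
numbers, and the indicators of the values of $\rho$, are regular functions.
\end{proof}

The next lemma is the only place where symmetry is used. As in
Example~\ref{ex:trivial}, we subtract from $2F_{l,r}$ a sum over \emph{all}
pairs of positions. To define it, we place the two positions in two different
copies of the word.

\begin{lemma}\label{lem:loop}
Suppose that $(\mu,c)$ is symmetrical, and let $l,q,r\in M$ satisfy $lq=l$ and
$qr=r$. The function equal to $F_{l,r}$ on $\mu^{-1}(q)$ and to $0$ elsewhere
is determined.
\end{lemma}

\begin{proof}
Let $e=q^\omega$ be the idempotent power of $q$, and let
$\bar q=q^{2\omega-1}$. Then $q\bar q=e$, $le=l$ and $er=\bar qr=r$. Put
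\[
G(y)=\pro(l\cro{y}\bar q\cro{y}r),\qquad
h(y)=\begin{cases}2F_{l,r}(y)-G(y)&\text{if }\mu(y)=q,\\
0&\text{otherwise.}\end{cases}
\]
The profile $\pi_\mu(y)$ determines $G(y)$ and $\mu(y)$. By
Lemma~\ref{lem:telescope}, it suffices to show that $\Delta h=0$ at every
short pair of loops $xuz$, $x'u'z'$. The four words in $\Delta h$ have the
same image, which we may assume to be $q$. Set
\[
m_1=\mu(x),\quad n_1=\mu(zx'z')\bar q,\quad
m_2=\mu(xzx'),\quad n_2=\mu(z')\bar q,\quad p=\mu(zx').
\]
Lemma~\ref{lem:delta} gives $\Delta F_{l,r}$. Since $G$ is a quadratic form in
the profile, $\Delta G$ consists of the two cross terms between the edges of
$u$ and those of $u'$. Hence
\begin{equation}\label{eq:three}
\begin{split}
\Delta h={}&2\pro(lm_1\cro{u}\,p\,\cro{u'}n_2r)\\
&-\pro(lm_1\cro{u}\,n_1m_2\,\cro{u'}n_2r)
-\pro(lm_2\cro{u'}\,n_2m_1\,\cro{u}n_1r).
\end{split}
\end{equation}

Choose $1\le s,s'\le|M|$ such that $u_1=u^s$ and $u_2=(u')^{s'}$ have
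idempotent images $e_1$ and $e_2$. These words have length at most
$|M|^3\le2^{3|M|}$. As $u$ and $u'$ are loops, we have
\[
m_ie_i=m_i,\qquad e_in_i=n_i,\qquad e_1p=p=pe_2 .
\]
By construction we also have
\[
m_1n_1=m_2n_2=e,\qquad m_1p=m_2,\qquad pn_2=n_1 .
\]
So these data, with $m=l$ and $n=r$, fit Definition~\ref{def:sym}. The same
equalities show that $p$ and $n_1m_2$ are $(1,2)$-links and that $n_2m_1$ is a
$(2,1)$-link. By \eqref{eq:scale}, their values are $ss'$ times the three
productions in \eqref{eq:three}. These productions are therefore equal, and
$\Delta h=0$.
\end{proof}

\begin{lemma}\label{lem:sufficient}
If $(\mu,c)$ is symmetrical, then $F$ depends only on $\pi_\nu$ for a
computable morphism $\nu$.
\end{lemma}

\begin{proof}
Follow the $\mu$-run of $w$ up to its last visit to its initial vertex. If the
word is not finished, read one letter, go on to the last visit to the vertex
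just reached, and repeat. This gives
\[
w=y_0a_1y_1\cdots a_ty_t,
\]
where the $y_j$ are loops of $w$, possibly empty, at distinct vertices. In
particular $t<|M|^2$, and the cuts are MSO-definable. Call the $y_j$ and the
$a_j$ \emph{pieces}. By Corollary~\ref{cor:regular}, finitely many regular
functions of $w$ give $t$ and the values on each piece of any prescribed
finite family of regular functions.

By \eqref{eq:split}, $F(w)$ is a sum with one term $\pro(l\cro{v}m\cro{v'}r)$
for each pair of pieces and one term $F_{l,r}(v)$ for each piece. Here $l,m,r$
are the images of the surrounding parts of $w$. The $\mu$-profiles of the
pieces determine these images and the terms of the first kind. Among the terms
of the second kind, $F_{l,r}(a_j)=0$. For $F_{l,r}(y_j)$, the element
$q=\mu(y_j)$ satisfies $lq=l$ and $qr=r$ because $y_j$ is a loop, so
Lemma~\ref{lem:loop} applies. There are finitely many triples $(l,q,r)$, hence
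$F$ is determined. All the regular functions used were given explicitly, so
$\nu$ is computable.
\end{proof}

\subsection{Determined implies $1$-blind}

It remains to obtain an expression for $F$ with nonnegative coefficients. We
begin with words made of a fixed number of iterated blocks.

\begin{lemma}\label{lem:blocks}
Let $x_0,\dots,x_t,v_1,\dots,v_t$ be words such that every $\mu(v_j)$ is
idempotent. As a function of $(s_1,\dots,s_t)\in\Nat^t$, the number
$F(x_0v_1^{s_1+3}x_1\cdots v_t^{s_t+3}x_t)$ is a computable $\Nat$-linear
combination of $1$, $s_j$, $s_js_k$ and $\binom{s_j}{2}$.
\end{lemma}

\begin{proof}
The $j$-th block consists of a first copy of $v_j$, a last copy, and $s_j+1$
inner copies. By idempotence, the contribution of a pair of positions to $F$
depends only on the following data:
\begin{itemize}
\item for each position, the word $x_j$ or $v_j$ it belongs to, its offset in
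that word and, in a block, whether its copy is first, last or inner;
\item for two positions in the same block, whether their copies are equal,
adjacent or further apart.
\end{itemize}
We count the pairs with given data. For two inner copies of block $j$, there
are $s_j+1$ equal choices, $s_j$ adjacent ones and $\binom{s_j}{2}$ others.
For an inner copy and a given end copy of that block, there is one adjacent
choice and there are $s_j$ others. In the remaining cases the two positions
are chosen independently, which gives $1$, $s_j+1$ or $(s_j+1)(s_k+1)$ pairs.
\end{proof}

\begin{lemma}\label{lem:reorder}
Given $\nu$ such that $F$ depends only on $\pi_\nu$, one can write $F$ as a
finite sum of products of two regular functions.
\end{lemma}

\begin{proof}
Let $K=|N|^2$ be the number of vertices of the graph of $\nu$. Consider a path
of length $K^2$. Among its $K^2+1$ prefixes, two end at the same vertex and
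visit the same number of distinct vertices, hence the same set of vertices.
Erasing the closed path between them changes neither the endpoints nor the set
of visited vertices. Fix such an erasure for each path of length $K^2$.

Read the $\nu$-run of $w$ into a buffer, edge by edge, and perform the erasure
whenever the buffer reaches length $K^2$. The final content $\tau(w)$ is a
path with the same endpoints and the same set of vertices as the run. Let
$n_\gamma(w)$ be the number of times the closed path $\gamma$ was erased. The
process is a finite automaton reading the run, so it can be described in MSO.
Hence each $n_\gamma$ is a regular function, and $\tau$ takes finitely many
values, each on a regular language.

Fix the value of $\tau(w)$. Every erased path starts at a vertex of $\tau(w)$.
Let $\gamma_1,\dots,\gamma_t$ be all the nonempty closed paths of length at
most $K^2$ that start at such a vertex. List them in the order in which
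$\tau(w)$ first visits their starting vertices, and insert
$n_j=n_{\gamma_j}(w)$ copies of $\gamma_j$ at that first visit. The resulting
path has the same endpoints and the same edge multiplicities as the run of
$w$. It is thus the run of a word with the same profile as $w$, and
\[
F(w)=F(x_0v_1^{n_1}x_1\cdots v_t^{n_t}x_t).
\]
Here $v_j$ is the label of $\gamma_j$, and the words $x_j$ and $v_j$ depend
only on $\tau(w)$.

Choose $\omega\ge1$ such that all $\mu(v_j^\omega)$ are idempotent. Fix also
$n_j\bmod\omega$ and $\min(n_j,3\omega)$ for every $j$. By
Corollary~\ref{cor:regular}, we have now partitioned $A^*$ into finitely many
regular languages. On each of them, $v_j^{n_j}$ is either a fixed word, or a
fixed word followed by $(v_j^\omega)^{s_j+3}$, where
$s_j=\max(\lfloor n_j/\omega\rfloor-3,0)$ is a regular function of $w$. Absorb
the fixed words into the $x_j$ and apply Lemma~\ref{lem:blocks}. Since
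\[
\binom{s}{2}=\Bigl\lfloor\frac s2\Bigr\rfloor\cdot
\max\Bigl(2\Bigl\lfloor\frac{s+1}2\Bigr\rfloor-1,\ 0\Bigr),
\]
$F$ agrees on each language with a sum of products of two regular functions.
Multiply one factor of each product by the indicator of the language, and add
the results.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
We have already seen that
$\ref{it:one}\Rightarrow\ref{it:k}\Rightarrow\ref{it:det}$.
Lemma~\ref{lem:necessary} gives $\ref{it:det}\Rightarrow\ref{it:sym}$. If
$(\mu,c)$ is symmetrical, Lemma~\ref{lem:sufficient} computes $\nu$.
Lemma~\ref{lem:reorder} then writes $F$, and hence $f$, as a sum of products
of two regular functions. Corollary~\ref{cor:poly} turns this expression into
a $1$-blind transducer.
\end{proof}

\section{Conclusion and outlook}

For a $1$-pebble function with unary output, blindness amounts to depending
only on the edge counts of a run in a finite graph. Symmetry yields this
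property through a computation with signs, and reordering the run restores
nonnegative coefficients. We have treated one pebble, as in~\cite{DT21}, and
have not reproved the extension to several pebbles of~\cite{DT22}. It would be
natural to approach that result in the same way, with differences of higher
order in place of $\Delta$.

\begin{thebibliography}{99}

\bibitem{Boj18}
M.~Boja\'nczyk.
Polyregular functions. arXiv:1810.08760, 2018.

\bibitem{Buc60}
J.~R.~B\"uchi.
Weak second-order arithmetic and finite automata.
\emph{Z. Math. Logik Grundlagen Math.}, 6:66--92, 1960.

\bibitem{CDL23}
T.~Colcombet, G.~Dou\'eneau-Tabot and A.~Lopez.
$\Rel$-polyregular functions. In \emph{LICS 2023}. arXiv:2207.07450.

\bibitem{DT21}
G.~Dou\'eneau-Tabot.
Pebble transducers with unary output. In \emph{MFCS 2021}.

\bibitem{DT22}
G.~Dou\'eneau-Tabot.
Hiding pebbles when the output alphabet is unary.
In \emph{ICALP 2022}. arXiv:2112.10212.

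\bibitem{DT23}
G.~Dou\'eneau-Tabot.
\emph{Optimization of string transducers}.
PhD thesis, Universit\'e Paris Cit\'e, 2023.

\bibitem{DFG20}
G.~Dou\'eneau-Tabot, E.~Filiot and P.~Gastin.
Register transducers are marble transducers.
In \emph{MFCS 2020}. arXiv:2005.01342.

\bibitem{EH01}
J.~Engelfriet and H.~J.~Hoogeboom.
MSO definable string transductions and two-way finite-state transducers.
\emph{ACM Trans. Comput. Log.}, 2(2):216--254, 2001.

\bibitem{HU67}
J.~E.~Hopcroft and J.~D.~Ullman.
An approach to a unified theory of automata.
\emph{Bell System Tech. J.}, 46:1793--1829, 1967.

\bibitem{Lop25}
A.~Lopez.
Commutative $\Nat$-rational series of polynomial growth.
In \emph{STACS 2025}. arXiv:2404.02232.

\bibitem{NNP21}
L.~T.~D.~Nguy\~{\^e}n, C.~No\^us and C.~Pradic.
Comparison-free polyregular functions.
In \emph{ICALP 2021}. arXiv:2105.08358.

\bibitem{Par66}
R.~J.~Parikh.
On context-free languages. \emph{J. ACM}, 13(4):570--581, 1966.

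\bibitem{RT89}
J.~Rhodes and B.~Tilson.
The kernel of monoid morphisms.
\emph{J. Pure Appl. Algebra}, 62:227--268, 1989.

\bibitem{Sch61}
M.-P.~Sch\"utzenberger.
On the definition of a family of automata.
\emph{Information and Control}, 4:245--270, 1961.

\bibitem{She59}
J.~C.~Shepherdson.
The reduction of two-way automata to one-way automata.
\emph{IBM J. Res. Dev.}, 3(2):198--200, 1959.

\bibitem{Sim90}
I.~Simon.
Factorization forests of finite height.
\emph{Theoret. Comput. Sci.}, 72(1):65--94, 1990.

\end{thebibliography}

\end{document}
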